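\documentclass[aps,prd,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Spurious states of heavy quarkonia in a Bethe-Salpeter-equation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rainbow-ladder calculations of heavy quarkonia produce low-lying exotics and extra
axial-vector states whose nature has been left open. We determine the sign of the norm
analytically, for the coupled Landau-gauge equations with all Dirac covariants, any
nonnegative interaction that decays fast enough, and a sufficiently large but finite quark
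mass. The lightest state of every exotic channel is a ghost. Such ghosts must exist unless
the static quark has a real mass shell, and they always exist at strong coupling. At strong
coupling, or under a slope condition, they have spurious partners with $J^{PC}=1^{++}$ and
$1^{+-}$, while the $0^{-+}$, $1^{--}$, $0^{++}$, and $2^{++}$ states in the same mass
range have positive norm.
\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Quantum chromodynamics (QCD) allows mesons with quantum numbers that a nonrelativistic
quark-antiquark pair cannot have. The covariant Dyson-Schwinger--Bethe-Salpeter-equation
(DSBSE) framework is attractive in this respect, since its two-body amplitudes exist for
every $J^{PC}$ \cite{AvS,Review}. A solution of the Bethe-Salpeter equation (BSE) describes
a particle, however, only if its norm is positive.

Hilger, Popovici, G\'omez-Rocha, and Krassnigg \cite{HPGK} showed that the rainbow-ladder
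(RL) truncation describes ground states and radial excitations of charmonium and
bottomonium well. They also found unexpectedly light $0^{--}$ and $1^{-+}$ states, and
bottomonium states without experimental match in the $1^{--}$, $1^{++}$, and $1^{+-}$
channels. They could not decide whether these extra states are spurious. Fischer, Kubrak,
and Williams \cite{FKW} met an extra $1^{++}$ state in both systems and left the same
question open.

Later work identified $D$-wave states among the vector excitations \cite{Dwave}, used the
$1^{-+}$ solutions to predict exotic quarkonia \cite{Exotic}, and extended the spectra to
$J=5$ \cite{Hagel}. For light quarks, Ref.~\cite{Light} regards the low-lying solutions,
exotics included, as physical, and points out that the usual weak-coupling test for
spurious states is unavailable once the quarks are dressed. All these studies are
numerical. We know of no proof that fixes the sign of the norm in the coupled system, or
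that decides whether another interaction could remove the doubtful states.

Here we give such a proof for heavy quarks. It holds for a whole class of interactions and
needs neither an Ansatz for the quark propagator nor an extrapolation. We work in Landau
gauge and Euclidean momentum space; for the heavy-quark limit in Coulomb gauge, see
\cite{Coulomb}.

Section~\ref{sec:truncation} recalls the earlier ideas that we use, and
Sec.~\ref{sec:model} sets up the equations. We state and discuss the results in
Sec.~\ref{sec:results} and conclude in Sec.~\ref{sec:conclusions}. The proofs are in the
appendix.

\section{Rainbow-ladder truncation and abnormal states\label{sec:truncation}}

Ladder equations have solutions that are excited in the relative time \cite{WC}. For
scalar constituents with free propagators, those odd in the relative time have negative
norm \cite{Nakanishi,CM}. The connection between exotic quantum numbers and relative-time
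parity is also well known \cite{BP,Qin12}. The suspicion that RL exotics are ghosts is
therefore an old one.

These facts do not settle the matter in RL truncation. A fermionic amplitude of given
$J^{PC}$ contains covariants of both time parities, which enter the norm with opposite
signs. Moreover, the interaction that binds the quarks also dresses them. Ahlig and Alkofer
\cite{AA} argued that, once dressing is considered, the crossings of abnormal with normal
levels lie outside the range in which the ladder equation applies. One could thus hope that
self-consistent dressing removes the abnormal states.

Our analysis starts from the static limit. Static ladders without dressing reduce to a
one-dimensional problem in the relative time \cite{ESSZ,PR}. The static rainbow equation
has the form of Kraichnan's equation \cite{Kraichnan}, and we borrow a Perron-Frobenius
argument for equations of this type from random-matrix theory \cite{AEK}. Finally, complex
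poles correspond to zero-norm states \cite{HK}, and two constituents with conjugate masses
combine into states of opposite norm \cite{Holdom}. This picture helps to interpret our
existence theorem.

\section{Bound state equation, norm, and static limit\label{sec:model}}

The quark Dyson-Schwinger equation (DSE) and the BSE are
\begin{align}
S(p)^{-1}&=i\gamma\cdot p+m+\int_k V_{\mu\nu}(k)\,\gamma_\mu S(p-k)\gamma_\nu ,
\label{eq:dse}\\
\lambda(M)\,\Gamma(p)&=-\int_q V_{\mu\nu}(p-q)\,
\gamma_\mu S(q_+)\Gamma(q)S(q_-)\gamma_\nu .
\label{eq:bse}
\end{align}
Here $\int_k=\int d^4k/(2\pi)^4$, $q_\pm=(\bq,q_4\pm iM/2)$, and
$V_{\mu\nu}(k)=g(k^2)(\delta_{\mu\nu}-k_\mu k_\nu/k^2)$. A \emph{solution} is a
square-integrable $\Gamma\ne0$ with $\lambda(M)=1$. Masses are real and nonnegative unless
stated otherwise. In the notation of \cite{HPGK}, $g(s)=C_F\mathcal G(s)/s$. We assume
\begin{equation}
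g\ge0,\qquad 0<\int_0^\infty ds\,(1+s^3)\,g(s)<\infty .
\label{eq:class}
\end{equation}
This covers the Gaussian model of \cite{AWW} and the infrared parts of the Maris-Tandy
\cite{MT} and Qin-Chang \cite{QC} interactions. It covers their logarithmic tails only
with a fixed, sufficiently fast regulator. For large $m$, the iteration of
Eq.~(\ref{eq:dse}) starting from the free propagator converges, and $S$ denotes its limit.

Let $R$ be the reflection $q_4\to-q_4$. The norm \cite{Nakanishi} of a solution is
\begin{equation}
N=-\frac{\partial}{\partial M}\int_q\tr\big[\bar\Gamma(q)S(q_+)\Gamma(q)S(q_-)\big],
\qquad \bar\Gamma(q)=\gamma_4\Gamma(Rq)^\dagger\gamma_4 ,
\label{eq:norm}
\end{equation}
where the derivative acts on the propagators. The conjugation is the Euclidean form of
Hermitian conjugation. The frequently used definition of $\bar\Gamma$ by charge conjugation
is linear in $\Gamma$, so with it the sign of $N$ can be absorbed by $\Gamma\to i\Gamma$.

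A nondegenerate solution of mass $M_n$ adds a term $|A_n|^2/[N(M_n-M)]$ to the correlator
of a quark bilinear with its adjoint, where $A_n$ is the overlap. If $N=0$, the pole is of
higher order. A state space with positive metric thus requires $N>0$, and we call a
solution with $N\le0$ a \emph{ghost}.

Our statements about Eqs.~(\ref{eq:dse}) and (\ref{eq:bse}) involve two energies, both
defined by a one-dimensional problem that does not contain $m$. Put
\begin{equation}
K_r(k)=\int\frac{d^3\bk}{(2\pi)^3}V_{44}(\bk,k)\,e^{i\bk\cdot\mathbf r},\qquad
\frac1{\sigma(z)}=z+\int\frac{dk}{2\pi}K_0(k)\,\sigma(z-ik).
\label{eq:static}
\end{equation}
The static propagator $\sigma$ is obtained by iteration for $\re z>0$. The threshold
$E_{\rm th}$ is the supremum of all $E$ for which $\sigma$ continues to a bounded analytic
function on $\re z>-E/2$. We say that the static quark has a \emph{real mass shell} if
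$E_{\rm th}<\infty$ and $\sigma$ is unbounded near the real point $z=-E_{\rm th}/2$. There
is no real mass shell if, e.\,g., the leading singularities are a complex-conjugate pair.

For $E<E_{\rm th}$ and separation $r\ge0$, the static BSE is $\varphi=F_{r,E}\varphi$ on
$L^2(dk/2\pi)$, with the kernel
\begin{equation}
F_{r,E}(k,k')=\rho_E(k)K_r(k-k')\rho_E(k'),\qquad \rho_E(k)=|\sigma(ik-E/2)| .
\label{eq:staticbse}
\end{equation}
Let $\mu(E)$ be the supremum, over all $r$, of the spectrum of $F_{r,E}$ on odd functions.
The second energy is
\begin{equation}
E_*=\inf\{E<E_{\rm th}:\mu(E)>1\},
\end{equation}
with $E_*=E_{\rm th}$ if the set is empty. We call $E_1\in(0,E_{\rm th})$ \emph{regular}
if $\langle\varphi,\partial_EF_{r,E}\varphi\rangle>0$ for all static solutions with
$E\le E_1$. In words, the static eigenvalue curves have positive slope wherever they reach
one.

\section{Results and discussion\label{sec:results}}

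The positive-energy part of an amplitude can be decomposed by orbital angular momentum $l$,
spin $\mathsf S$, and parity $\eta$ under $R$. At any quark mass one has
\begin{equation}
\mathsf P=(-1)^{l+1},\qquad \mathsf C=\eta\,(-1)^{l+\mathsf S}.
\label{eq:PC}
\end{equation}
This sorts the channels into the three classes of Table~\ref{tab:classes}.

\begin{table}[h]
\caption{Time parity of the positive-energy part of the amplitude.\label{tab:classes}}
\begin{ruledtabular}
\begin{tabular}{llc}
class & $J^{PC}$ & $\eta$\\ \hline
normal & $0^{-+}$ and $0^{++},1^{--},2^{++},\dots$ & $+1$\\
exotic & $0^{--}$ and $0^{+-},1^{-+},2^{+-},\dots$ & $-1$\\
mixed & $1^{+\pm},2^{-\pm},3^{+\pm},\dots$ & both
\end{tabular}
\end{ruledtabular}
\end{table}

The first result says when the time-odd sector binds below threshold.

\begin{theorem}\label{th:static}
For every interaction (\ref{eq:class}), $E_*>0$, and all sufficiently small $E_1>0$ are
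regular. Furthermore:
\begin{itemize}
\item[(a)] If the static quark has no real mass shell, then $E_*<E_{\rm th}$.
\item[(b)] Let $g=Dg_1$ with any fixed shape $g_1$. There is a constant $A$ such that, for
all sufficiently large $D$, the energy $E_1=A/\sqrt D$ is regular and
$E_*<E_1<E_{\rm th}$.
\end{itemize}
\end{theorem}

The next two results concern the full equations (\ref{eq:dse}) and (\ref{eq:bse}). In both,
we fix $g$, an energy $E_1\in(0,E_{\rm th})$, and the channel. The statements hold for all
$m$ above a finite bound that depends on these data, and they refer to solutions with
$M\le2m+E_1$. We prove that $S(q_\pm)$ has no singularities in this range.

\begin{theorem}\label{th:ghost}\
\begin{itemize}
\item[(a)] If an exotic channel has solutions, the lightest one is a ghost.
\item[(b)] If $E_1>E_*$, every exotic channel has a solution.
\item[(c)] In normal and exotic channels, a solution on a simple eigenvalue curve obeys
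$\operatorname{sgn}N=\eta\operatorname{sgn}\lambda'(M)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:class}
Let $E_1$ be regular.
\begin{itemize}
\item[(a)] All solutions in normal channels have $N>0$, and all solutions in exotic
channels have $N<0$.
\item[(b)] If $E_1<E_*$, exotic channels are empty, and all solutions in mixed channels
have $N>0$. The number of solutions in each non-exotic channel tends to infinity with $m$.
\item[(c)] If $E_1>E_*$, the lightest solution of each exotic channel has
$M=2m+E_*+o(1)$. Each mixed channel has a solution with $M=2m+E_*+o(1)$ that is a ghost or
has nonreal mass. For $1^{++}$ and $1^{+-}$, it lies within $O(m^{-1/2})$ of the lightest
$0^{+-}$ state.
\end{itemize}
\end{theorem}

We begin with the exotics. Theorems~\ref{th:static}(a) and \ref{th:ghost} combine into a
no-go statement: \emph{no interaction of the class (\ref{eq:class}) gives both a static
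quark without a real mass shell and a ghost-free heavy-quarkonium spectrum}. The absence of
a real mass shell is what is commonly read as confinement in this approach. The ghosts lie
below the first propagator singularity, so they are not artifacts of an extrapolation. By
Theorem~\ref{th:static}(b), their excitation energy even tends to zero at strong coupling,
which offers an explanation of why RL exotics come out light.

As an illustration, suppose that $\sigma$ has poles at $z=-E_{\rm th}/2\pm ik_0$ with
residues $Z$ and $Z^*$. Near threshold, $\rho_E^2$ has two narrow peaks. Their even and odd
combinations give the eigenvalues
\begin{equation}
\lambda_\pm\simeq|Z|^2\,\frac{K_0(0)\pm K_0(2k_0)}{E_{\rm th}-E}.
\end{equation}
Since $K_0$ decreases with $|k|$, the odd eigenvalue diverges together with the even one
and has to pass through one. The proof does not assume this pole form.

We turn to the extra states. By Eq.~(\ref{eq:PC}), the time-odd $S$ waves are $0^{--}$ and
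$1^{-+}$, the two lightest exotics of \cite{HPGK}. The time-odd $P$ waves are
\begin{equation}
1^{++}\quad(\mathsf S=0),\qquad 0^{+-},\ 1^{+-},\ 2^{+-}\quad(\mathsf S=1).
\end{equation}
Two members of this spurious multiplet have conventional quantum numbers. One therefore
expects one extra state in each axial-vector channel and none in $0^{++}$ or $2^{++}$, which
is the pattern reported for bottomonium in \cite{HPGK}.

The masses published in \cite{FKW} point the same way, see Table~\ref{tab:masses}. The
first axial-vector excitations lie near the $0^{+-}$ state and below the radial $P$-wave
excitations. That work also finds no radial node in the extra $1^{++}$ state, as expected
if its node is in $q_4$. This comparison is evidence, not proof, that our classification
reaches down to the physical quark masses.

\begin{table}[h]
\caption{RL masses in MeV, quoted from Ref.~\cite{FKW}; $n$ counts the excitations in a
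channel.\label{tab:masses}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & \multicolumn{3}{c}{proposed time-odd $P$ waves}
 & \multicolumn{2}{c}{radial excitations}\\
 & $0^{+-}$, $n=0$ & $1^{++}$, $n=1$ & $1^{+-}$, $n=1$
 & $0^{++}$, $n=1$ & $1^{++}$, $n=2$\\ \hline
$c\bar c$ & 3674 & 3672 & 3747 & 3833 & 3912\\
$b\bar b$ & 10014 & 10120 & 10154 & 10254 & 10303
\end{tabular}
\end{ruledtabular}
\end{table}

The extra vector state is a different case. The $1^{--}$ channel is normal, so for heavy
quarks a rising eigenvalue curve implies positive norm. This agrees with the $D$-wave
assignments of \cite{Dwave}. More generally, Theorem~\ref{th:class}(b) supports the use of
RL truncation for radial excitations: sufficiently close to the ground state, the spectrum
has only quark-model quantum numbers and positive norms.

\section{Conclusions and outlook\label{sec:conclusions}}

We have classified the RL spectrum of sufficiently heavy quarkonia by the sign of the norm.
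Self-consistent dressing does not remove the time-odd solutions; when it removes the real
mass shell of the quark, it forces them to exist. The lightest exotic states are then ghosts
and cannot be read as hybrids. At strong coupling, or more generally if there is a regular
energy above $E_*$, the same multiplets supply spurious states in both axial-vector channels.

Three limitations remain. First, our lower bound on $m$ is not explicit, so we have not
proved the statements at the fitted charm and bottom masses. Second, we have not treated the
logarithmic tail with its regulator removed. Third, at intermediate coupling the absence of
a real mass shell and regularity above $E_*$ are hypotheses. The former is suggested by
numerical propagators \cite{HPGK,Dorkin}, and Theorem~\ref{th:ghost}(a,c) needs neither.

A natural next step is to evaluate Eq.~(\ref{eq:norm}) for existing numerical amplitudes,
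which would test the assignments of Table~\ref{tab:masses} directly. It also remains to be
seen whether kernels beyond RL truncation restore positivity in the exotic channels.

\appendix

\section{Technicalities\label{sec:tech}}

The letters $C$ and $c$ denote positive constants that may change from line to line, and
$*$ is convolution in $k$ with measure $dk/2\pi$. We use three standard results.
\begin{itemize}
\item[(i)] The norm of a compact self-adjoint operator with a nonnegative irreducible
kernel is a simple eigenvalue with a positive eigenfunction \cite{RS}.
\item[(ii)] Let $F_t(M)$ be compact, analytic in $M$, and continuous in $t$, and let
$1-F_t$ be invertible on the boundary of a bounded domain. Then the total algebraic
multiplicity of the zeros of $1-F_t$ in the domain is independent of $t$ \cite{GS}.
\item[(iii)] For a path of self-adjoint Fredholm operators with invertible ends, the net
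number of eigenvalues that cross zero is a homotopy invariant. It is the sum of the
signatures of the derivative on the kernels, if these forms are nondegenerate \cite{SF}.
\end{itemize}

\subsection{The static propagator}

Angular integration gives
\begin{equation}
K_0(k)=\frac1{4\pi^2}\int_{k^2}^\infty\frac{ds}{s}\,g(s)(s-k^2)^{3/2},\qquad
|K_0'(k)|\le\frac{3}{8\pi^2}\int_{k^2}^\infty ds\,g(s).
\label{eq:K0}
\end{equation}
Thus $K_0$ and $|K_0'|$ have bounded, integrable majorants that decrease with $|k|$.
Wherever $K_0>0$, its slope in $k^2$ is negative, and $|K_r|<K_0$ for $r>0$. We fix
$\ell>0$ with $K_0(3\ell)>0$.

Iterate Eq.~(\ref{eq:static}) starting from zero. On $\re z>0$, all iterates are analytic
and obey $\re\sigma\ge0$ and $|\sigma|\le1/\re z$. For large $\re z$ the iteration is a
contraction, so by Vitali's theorem it converges on $\re z>0$. On each half-plane
$\re z\ge-E/2$ with $E<E_{\rm th}$, Eq.~(\ref{eq:static}) shows that $\sigma$ has no zeros
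and
\begin{equation}
|\sigma(z)|\le C/(1+|z|).
\label{eq:decay}
\end{equation}
The derivatives of $\sigma$ and of $\ln\sigma$ are bounded there, and
$\sigma(z^*)=\sigma(z)^*$.

Write $x=-E/2$ and $f(k)=\re\sigma(x+ik)$. The inverse Laplace transform $y(t)$ of $\sigma$
satisfies $y(0)=1$ and
\begin{equation}
y'(t)=-\int_0^t dt'\,\kappa(t')y(t')y(t-t'),\qquad
\int dk\,f(k)\cos kt=\pi y(t)e^{-xt},
\label{eq:time}
\end{equation}
where $\kappa(t)=\int dk\,K_0(k)\cos(kt)/2\pi$. Since $f>0$ for $x>0$, we have $|y|\le1$.

\begin{lemma}\label{lem:cont}
Let $g=Dg_1$ with $D\ge1$, and let $x_1\ge-E_{\rm th}/2$ be finite. Suppose that
$\int_I dk\,|\sigma(x+ik)|^2\le b/D$ for all $x>x_1$ and all intervals $I$ of length
$\ell$. Then $\sigma$ continues to $\re z>x_1-d$ with $|\sigma|\le C/\sqrt D$. The
constants $d>0$ and $C$ depend only on $g_1$, $b$, and $\ell$.
\end{lemma}

\emph{Proof.} Let $K$ be the kernel $K_0$ of $g_1$. The function
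$\varsigma=\sqrt D\sigma$ obeys $1/\varsigma=z/\sqrt D+K*\varsigma$. The hypothesis and the
majorant of $K'$ give $|(1/\varsigma)'|\le L$, uniformly in $D$. Hence at every point
\[
b\ge\int_0^\ell\frac{dk}{(|\varsigma|^{-1}+Lk)^2}
=\frac{\ell|\varsigma|^2}{1+L\ell|\varsigma|},
\]
so $|\varsigma|\le C_1$ on $\re z>x_1$.

Split $K=K^a+K^b$, where $K^a$ is $K$ smoothed with a Gaussian so narrow that
$\|K^b\|_1\le1/(8C_1^2)$. The function $K^a$ is entire and integrable along horizontal
lines. A contour shift therefore continues $w=z/\sqrt D+K^a*\varsigma$ to $\re z>x_1-1$,
with bounded derivative. Consider the map $\xi\mapsto1/(w+K^b*\xi)$ on bounded analytic
functions in $\re z>x_1-d$, and put $\xi_0(z)=\varsigma(z+d)$. On the ball
$\|\xi-\xi_0\|_\infty\le C_1$, the denominator differs from $1/\xi_0$ by at most
$O(d)+1/(8C_1)$. For small $d$ the map is thus a contraction of this ball. The same holds
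on $\re z>x_1$, where $\varsigma$ lies in the ball, so the fixed point continues
$\varsigma$. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:static}}

The operators $F_{r,E}$ are compact. They and their $E$ derivatives are norm continuous
and vanish as $r\to\infty$ or $E\to-\infty$. The real part of Eq.~(\ref{eq:static}) is the
static Ward identity
\begin{equation}
f/\rho_E^2=x+K_0*f,\qquad\text{i.\,e.,}\qquad (1-F_{0,E})\,(f/\rho_E)=x\rho_E .
\label{eq:ward}
\end{equation}
By (i), $\lambda_0(E)=\|F_{0,E}\|$ is a simple eigenvalue with an even eigenfunction
$\varphi_0>0$. Equation~(\ref{eq:ward}) gives
\begin{equation}
(1-\lambda_0)\,\langle\varphi_0,f/\rho_E\rangle=x\,\langle\varphi_0,\rho_E\rangle .
\label{eq:pf}
\end{equation}
Thus $\lambda_0<1$ for $E<0$. Using $\rho_E$ restricted to $I$ as a trial function, we get
$K_0(\ell)\int_Idk\,\rho_E^2\le2\pi$. Lemma~\ref{lem:cont} applies with $x_1=0$ and yields
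$E_{\rm th}\ge2d$, uniformly in $D\ge1$.

At $E=0$ we have $f\ge0$ and $\int dk\,f=\pi$, so Eq.~(\ref{eq:pf}) gives $\lambda_0(0)=1$
and $\lambda_0'(0)>0$. For $r>0$, the inequality $|K_r|<K_0$ implies
$\|F_{r,E}\|<\lambda_0(E)$. Hence, for $E\le0$, every eigenvalue is below one except
$\lambda_0(0)$ at $r=0$. By continuity and compactness, $E_*>0$ and all small $E_1>0$ are
regular.

\emph{Part (a).} Put $\chi(k)=\min(|k|,1)$. For $k,k'\ge0$ with $|k-k'|\le\ell$,
\[
K_0(k-k')-K_0(k+k')\ge c\,\chi(k)\chi(k').
\]
For $k+k'\le2\ell$ this follows from the negative slope in $k^2$. Otherwise the left side
is at least $K_0(\ell)-K_0(2\ell)>0$. Suppose now that $\mu(E)\le1$ for all $E<E_{\rm th}$.
Restrict $\chi\rho_E$ to an interval $I\subset[0,\infty)$ of length $\ell$, and use its odd
extension as a trial function at $r=0$. This gives
\begin{equation}
\int_I dk\,\chi(k)^2|\sigma(x+ik)|^2\le C\qquad\text{for all }x>-E_{\rm th}/2 ,
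\label{eq:weighted}
\end{equation}
and by symmetry such a bound holds for every interval of length $\ell$.

If $E_{\rm th}=\infty$, apply the mean-value inequality to the subharmonic function
$|\sigma|^{1/2}$ on a unit disc. By H\"older's inequality,
$\int|\sigma|^{1/2}\le(\int\chi^2|\sigma|^2)^{1/4}(\int\chi^{-2/3})^{3/4}\le C$. Then
$\sigma$ is entire and bounded, which contradicts $\sigma\sim1/z$. If $E_{\rm th}<\infty$
and there is no real mass shell, $\sigma$ is bounded on a half-strip around the real axis.
The weight in Eq.~(\ref{eq:weighted}) can then be dropped, and Lemma~\ref{lem:cont}
continues $\sigma$ beyond the threshold. This is again a contradiction.

\emph{Part (b), bound on $E_*$.} On $\re z>-d$ we have $|\sigma|\le C/\sqrt D$, and
therefore $|\sigma|\le C/(\sqrt D+|z|)$ and $\int dk\,f^2\le C/\sqrt D$. Take the odd
function $\varphi=(f/\rho_E)\sin(kt_0/2)$ with $t_0=\kappa(0)^{-1/2}\propto D^{-1/2}$.
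Equations~(\ref{eq:time}) and (\ref{eq:ward}) give
\begin{align*}
\langle\varphi,(1-F_{0,E})\varphi\rangle={}&\frac x4\big[1-y(t_0)e^{-xt_0}\big]\\
&+\frac12\int\frac{dk\,dk'}{(2\pi)^2}K_0(k-k')f(k)f(k')
\Big(\sin\frac{kt_0}2-\sin\frac{k't_0}2\Big)^2 .
\end{align*}
The last term is at most $Ct_0^2\int dk\,k^2K_0\int dk\,f^2\le C/\sqrt D$. On $[0,t_0]$,
Eq.~(\ref{eq:time}) gives $|y'|\le\kappa(0)t$, hence $y\ge1/2$. For large $D$ also
$\kappa\ge\kappa(0)/2$ there, so that $y'\le-\kappa(0)t/8$ and $y(t_0)\le15/16$. For
$-d<x<0$ and large $D$, the form is thus at most $x/128+C/\sqrt D$. It follows that
$E_*<E_1=A/\sqrt D<E_{\rm th}$ for a suitable $A$ and all large $D$.

\emph{Part (b), regularity.} We first show that $\varsigma'\to0$ uniformly on
$|\re z|\le d/2$ as $D\to\infty$. Otherwise some sequence of translates
$\varsigma(z+ik_D)$ converges locally uniformly to a bounded nonconstant function $\xi$ on
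$\re z>-d$. The ratio $k_D/\sqrt D$ stays bounded, since $\xi$ would vanish otherwise.
Passing to a subsequence, we get $1/\xi=i\nu+K*\xi$ with real $\nu$.

The function $h=\re\xi$ is bounded, positive, and harmonic for $x=\re z>0$. With the
probability kernel $\bar K=K_0/\kappa(0)$, the real part of the equation shows that
\[
H=\ln h-\ln(\bar K*h)=\ln|\xi|^2+\text{const}
\]
is bounded and harmonic. By Harnack's inequality, every positive harmonic function on the
half-plane obeys $|h(x,k+k')+h(x,k-k')-2h(x,k)|\le Ch(x,k)\,k'^2/x^2$. Hence $H=O(x^{-2})$,
and the Poisson kernel obeys $|\bar K*P_X-P_X|\le CP_X/X^2$. On the line $x=1$, Harnack's
inequality also gives $|\ln h|\le C\ln(2+|k|)$, and Jensen's inequality gives
$j=\ln(\bar K*h)-\bar K*\ln h\ge0$. Poisson's formula for $H$ now reads
\[
\int dk\,P_X\,j=\int dk\,(P_X-\bar K*P_X)\ln h-H(1+X,0)=O(X^{-2}\ln X).
\]
Since $XP_X\to1/\pi$ as $X\to\infty$, this forces $j=0$. Then $h$ is constant on the line
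$x=1$, so $\xi$ is constant, a contradiction.

By Cauchy's estimate $\varsigma''\to0$ on a narrower strip, and $\varsigma'/\varsigma$ is
bounded. Consequently $\|\partial_E^2F_{r,E}\|=o(1)$, uniformly for $|E|\le E_1$ and all
$r$. Let $\varphi$ be a normalized static solution at $(r,E)$ with $0\le E\le E_1$, and put
$G(E')=\langle\varphi,F_{r,E'}\varphi\rangle$. At the energy $-E_1$ we have
$f/\rho^2\le C\sqrt D$, so Eq.~(\ref{eq:pf}) gives $G(-E_1)\le1-cE_1/\sqrt D$. Since
$G(E)=1$, the mean-value theorem yields $G'(E)\ge c/(2\sqrt D)-o(1)E_1>0$.
\hfill$\square$

\subsection{The quark propagator at finite mass}

Put $a=S\gamma_4$, $\tau_\mu=\gamma_4\gamma_\mu$, and $\alpha_j=i\gamma_4\gamma_j$, so that
$\tau=(-i\boldsymbol\alpha,1)$. The Dirac Hamiltonian
$H_\bp=\boldsymbol\alpha\cdot\bp+\gamma_4m$ has eigenvalues $\pm\epsilon$, with
$\epsilon=(\bp^2+m^2)^{1/2}$, and projectors $\Lambda_\pm(\bp)$. We write $e=\epsilon-m$
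and $\bv=\bp/\epsilon$, and note that $\bv^2\le2e/m$. Equation~(\ref{eq:dse}) becomes
\begin{equation}
a=\Phi[a]:=(ip_4+H_\bp+\Sigma[a])^{-1},\qquad
\Sigma[a](p)=\int_kV_{\mu\nu}(k)\,\tau_\mu a(p-k)\tau_\nu .
\end{equation}
Let $\mathcal D(E)$ be the strip $|\im p_4|\le m+E/2$, with $\bp$ real.

\begin{lemma}\label{lem:quark}
Fix $E<E_{\rm th}$. For large $m$, the propagator continues analytically to
$\mathcal D(E)$, and uniformly there
\[
a=a^0+O(1/m),\qquad a^0=\sigma(\epsilon+ip_4)\Lambda_+-\sigma(\epsilon-ip_4)\Lambda_- .
\]
\end{lemma}

\emph{Proof.} We first estimate the residual. The matrix
$\Delta=ip_4+H_\bp+\Sigma[a^0]-(a^0)^{-1}$ is bounded on $\mathcal D(E)$. Let
$\im p_4\ge0$; the other case follows by exchanging $\Lambda_+$ and $\Lambda_-$. Then
$a^0=\sigma(z)\Lambda_++O(1/m)$ with $z=\epsilon+ip_4$. In $\Lambda_+\Sigma[a^0]\Lambda_+$
we insert
\begin{gather*}
\Lambda_+(\bp-\bk)=\Lambda_+(\bp)+O(|\bk|/m),\qquad
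\Lambda_+\tau_\mu\Lambda_+=w_\mu\Lambda_+,\qquad w=(-i\bv,1),\\
\sigma\big(\epsilon(\bp-\bk)+ip_4-ik_4\big)
=\sigma(z-ik_4)-\bv\cdot\bk\,\sigma'(z-ik_4)
+O\big(\bv^2\bk^2+(\bk^2+|\bk|^3)/m\big).
\end{gather*}
The term without $\bv$ is the static self-energy and cancels in $\Delta$. The terms linear
in $\bv$ are odd in $\bk$ and integrate to zero. By Eq.~(\ref{eq:class}), the rest gives
$\Lambda_+\Delta\Lambda_+=O((1+e)/m)$. With Eq.~(\ref{eq:decay}) we obtain
$a^0\Delta a^0=O(1/m)$. In particular $(a^0\Delta)^2=O(1/m)$, so $1+a^0\Delta$ has a
bounded inverse, and
\[
\Phi[a^0]=a^0-(1+a^0\Delta)^{-1}a^0\Delta a^0=a^0+O(1/m).
\]

Next, $\|\Sigma[a]\|_\infty\le C_0\|a\|_\infty$ with $C_0=3\int_kg$. Choose
$x_0=(8C_0)^{1/2}$. On the narrower strip $\mathcal D(-2x_0)$, the free propagator and
$a^0$ are bounded by $1/x_0$. There $\Phi$ maps the ball $\|a\|_\infty\le2/x_0$ into itself
with Lipschitz constant at most $1/2$. The iteration converges, and $b=a-a^0=O(1/m)$ on
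that strip.

To reach $\mathcal D(E)$, split $V=V^a+V^b$ by Gaussian smoothing in $k_4$, as in
Lemma~\ref{lem:cont}. The two strips differ in width by an amount independent of $m$, so a
contour shift continues $\Sigma^a[b]$ to $\mathcal D(E)$ with size $O(1/m)$. Consider
\[
\tilde b\mapsto\big(\Phi[a^0]^{-1}+\Sigma^a[b]+\Sigma^b[\tilde b]\big)^{-1}-a^0 .
\]
If $\|V^b\|_1$ is small enough, independently of $m$, this is a contraction of a ball of
fixed radius, and it moves zero by $O(1/m)$. Its fixed point is analytic and $O(1/m)$. By
uniqueness it equals $b$ on the narrower strip. \hfill$\square$

\subsection{Reduction of the BSE and proof of Theorem~\ref{th:ghost}}

The iteration preserves the covariant form of $S$ with real dressing functions. Hence
$S(q_-)=\gamma_5S(q_+)^\dagger\gamma_5$, and $a(q_+)$ turns into its adjoint under $R$.
For $W=\gamma_4\Gamma\gamma_5\gamma_4$, Eq.~(\ref{eq:bse}) becomes $\lambda W=\cV\cA W$,
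where
\[
(\cA W)(q)=a(q_+)W(q)a(q_+)^\dagger,\qquad
(\cV Y)(p)=\int_qV_{\mu\nu}(p-q)\,\tau_\mu Y(q)\tau_\nu^\dagger .
\]
With $\langle W,Y\rangle=\int_q\tr W^\dagger Y$, the adjoints are $R\cA R$ and $R\cV R$;
the second relation uses $(R\tau)_\mu=-\tau_\mu^\dagger$. Both operators are therefore
symmetric for the indefinite product $[W,Y]=\langle RW,Y\rangle$. With a prime for
$\partial_M$, Eq.~(\ref{eq:norm}) reads $N=[W,\cA'W]$. Near a nondegenerate solution, the
four-point function $\cA(1-\cV\cA)^{-1}$ has the pole term
$\cA W\,[\cA W,\cdot\,]/[N(M_n-M)]$, as stated in Sec.~\ref{sec:model}.

The positive-energy part of $W$ is $\Pi W=\Lambda_+(\bq)W\Lambda_+(\bq)$. With the unitary
matrix $L_\bq=(\epsilon+m-i\boldsymbol\gamma\cdot\bq)/[2\epsilon(\epsilon+m)]^{1/2}$, it
equals $L_\bq W_0L_\bq^\dagger$. Here $W_0$ is a combination of the singlet $\Lambda_+(0)$
and the triplet $\Lambda_+(0)\gamma_i\gamma_j$, $i<j\le3$. Parity acts as
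$W_0(\bq,q_4)\to-W_0(-\bq,q_4)$. Charge conjugation sends $q\to-q$ and reverses the order
of the $\gamma$ matrices in $W$. Since $L_{-\bq}=L_\bq^\dagger$, it acts as
$W_0(q)\to(-1)^{\mathsf S}W_0(-q)$. This proves Eq.~(\ref{eq:PC}) and shows that $\Pi$
preserves each channel.

We now eliminate all other components exactly. Put
\begin{equation}
\rho(q)=|\sigma(\epsilon-M/2+iq_4)|,\qquad \delta=\cA-\rho^2\Pi,\qquad
\cU=(1-\cV\delta)^{-1}\cV,\qquad F=\rho\Pi\,\cU\,\Pi\rho .
\end{equation}
The operator $\cV$ is bounded and $\|\delta\|=O(1/m)$ by Lemma~\ref{lem:quark}, so $\cU$
exists. The maps $\varphi=\rho\Pi W$ and $W=\cU\rho\varphi$ identify the solutions of the
BSE with those of $\varphi=F\varphi$. The operator $F$ is symmetric for $[\cdot,\cdot]$. It
is compact, since $\rho$ vanishes at infinity and $V$ is integrable. From
$\cU'=\cU\delta'\cU$ we get the exact relation
\begin{equation}
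[\varphi,F'\varphi]=[W,(2\rho\rho'\Pi+\delta')W]=N .
\label{eq:NF}
\end{equation}

Next, $\Lambda_+(0)L_\bp^\dagger\tau_\mu L_\bq\Lambda_+(0)
=w_\mu(\bp)\Lambda_+(0)+O(|\bp-\bq|/m)$. Moreover,
$V_{\mu\nu}w_\mu w_\nu^*=V_{44}+V_{ij}v_iv_j$ and $\rho\,\bv^2=O(1/m)$. Therefore, in
operator norm,
\begin{equation}
F=F_0+O(1/m),\qquad F_0=\rho\,U\rho ,
\label{eq:F0}
\end{equation}
where $U$ is convolution of $W_0$ with $V_{44}$. The operator $F_0$ is self-adjoint, does
not depend on spin, and conserves $l$ and $\eta$. For complex $M$ we replace
$a(q_+)^\dagger$ by $a((Rq)_+)$ and $\rho^2$ by
$\sigma(\epsilon-M/2+iq_4)\,\sigma(\epsilon-M/2-iq_4)$. Then $F$ and $F_0$ are analytic, and
Eq.~(\ref{eq:F0}) holds within a fixed distance of the interval $[0,2m+E_1]$. Cauchy's
estimate gives $F'=F_0'+O(1/m)$.

\emph{Part (a).} In an exotic channel, $R=-1$ on the range of $\Pi$. Thus $F$ is
self-adjoint there, and $N=-\langle\varphi,F'\varphi\rangle$. Since $\|F\|<1$ at $M=0$,
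continuity gives $F<1$ for all masses below the lightest solution. At that solution,
$\langle\varphi,F'\varphi\rangle\ge0$, so $N\le0$.

\emph{Part (b).} Choose $E<E_1$ with $\mu(E)>1$. There are a normalized odd $\varphi(k)$
and an interval of separations on which $\langle\varphi,F_{r,E}\varphi\rangle\ge1+c$.
Multiply $\varphi$ by a function of $\mathbf r$ that is supported in this shell and has an
orbital and spin structure belonging to the channel. At $M=2m+E$, multiplication by $\rho$
converges strongly to multiplication by $\rho_E$ as $m\to\infty$, and $U$ acts at fixed
$\mathbf r$ as convolution with $K_r$. For large $m$, the largest eigenvalue of $F$ thus
exceeds one, and it equals one at some smaller mass.

\emph{Part (c).} Differentiating $\lambda W=\cV\cA W$ and pairing with $\cA W$ gives
$N=\lambda'[W,\cA W]$ at $\lambda=1$. Since $\|W\|\le C\|\varphi\|$,
\[
[W,\cA W]=[\varphi,\varphi]+[W,\delta W]=\big(\eta+O(1/m)\big)\|\varphi\|^2 .
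\]
This proves the sign rule. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:class}}

We first transfer static inequalities to finite mass by the localization method of
\cite{CFKS}.

\begin{lemma}\label{lem:transfer}
Let $Q$ be a symmetric polynomial in two operators. Suppose that
$Q(F_{r,E},\partial_EF_{r,E})\ge\theta$ for all $r$ and all $E\le E_1$, in a sector of
given $\eta$. Then $Q(F_0,F_0')\ge\theta-o(1)$ in that sector as $m\to\infty$, uniformly
for $M\le2m+E_1$.
\end{lemma}

\emph{Proof.} At $M=2m+E$ we have $\rho(q)=\rho_{E-2e}(q_4)$. Given $\vartheta>0$, choose
finitely many smooth functions $\chi_j(e)$ with $\sum_j\chi_j^2=1$, the last equal to one
for large $e$. Choose them so that, on a neighborhood of each support, $\rho$ and $\rho'$
stay within $\vartheta$ of their values at some $e=e_j$. This is possible uniformly in
$q_4$ and $E$, by Eq.~(\ref{eq:decay}) and the derivative bounds. Since
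$|\nabla e|\le(2e/m)^{1/2}$, such cutoff functions commute with $U$ up to $O(m^{-1/2})$.
For normalized $\psi$ it follows that
\[
\langle\psi,Q\psi\rangle=\sum_j\langle\chi_j\psi,Q_j\chi_j\psi\rangle+O(\vartheta)+o(1),
\]
where $e$ is replaced by $e_j$ in $Q_j$. Each $Q_j$ is diagonal in $\mathbf r$ and consists
of the static operators at energy $E-2e_j$. Hence $Q_j\ge\theta$. \hfill$\square$

By regularity, $\partial_EF_{r,E}$ is positive definite on the kernel of $1-F_{r,E}$. By
compactness, $\partial_EF_{r,E}+C(1-F_{r,E})^2$ then has a positive lower bound for some
$C$, uniformly for all $r$ and for $E$ up to slightly beyond $E_1$. For large $m$,
Lemma~\ref{lem:transfer} gives
\begin{equation}
F_0'+C(1-F_0)^2\ge\theta>0
\label{eq:slope}
\end{equation}
on the corresponding mass range. Regularity also implies $\mu(E)<1$ for $E<E_*$ with
$E\le E_1$, because $\mu$ would exceed one just above a point where it equals one. For each
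such $E$, the lemma gives
\begin{equation}
1-F_0\ge c\qquad\text{for }\eta=-1\text{ and }M\le2m+E .
\label{eq:oddgap}
\end{equation}

\emph{Signs.} A normalized solution has $\|(1-F_0)\varphi\|=O(1/m)$, so
$\langle\varphi,F'\varphi\rangle\ge\theta/2$ by Eq.~(\ref{eq:slope}). With
Eq.~(\ref{eq:NF}) this proves (a). If $E_1<E_*$, Eq.~(\ref{eq:oddgap}) shows that the
time-odd part of $\varphi$ is $O(1/m)$. Exotic channels are then empty, and $N>0$ in mixed
channels.

\emph{Zeros of the reduced equation.} Fix the channel and $J_z$, and let $\mathcal Z$ be
the set of real masses at which $1-F_0$ has a kernel. By Eq.~(\ref{eq:slope}), all
eigenvalues of $F_0$ near one rise with slope at least $\theta/2$. The number of zeros,
with multiplicity, is therefore the number of eigenvalues $\ge1$ at the upper end of the
range. In a partial wave, with measure $d|\bq|\,dq_4$, the kernel of $U$ is bounded by
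$C\int_{s_0}^\infty ds\,g(s)$, where $s_0=(|\bp|-|\bq|)^2+(p_4-q_4)^2$. This bound is square
integrable in the two momentum differences. Hence the number of zeros is at most
\begin{equation}
\|F_0\|_{\rm HS}^2\le C\int d|\bq|\,dq_4\,\rho^4\le C\int\frac{d|\bq|}{(1+e)^3}
\le C\sqrt m .
\label{eq:count}
\end{equation}

Let $M=M_0+i\beta$ with $\beta$ small, and let $\zeta=\|(1-F_0(M))\psi\|$ for normalized
$\psi$. Then $\|(1-F_0(M_0))\psi\|\le\zeta+C|\beta|$. The imaginary part of
$\langle\psi,F_0(M)\psi\rangle$ and Eq.~(\ref{eq:slope}) give
$\zeta\ge|\beta|\,[\theta-C(\zeta+C|\beta|)^2]-C\beta^2$, so $\zeta\ge c|\beta|$. The slope
bound gives $\zeta+C|\beta|\ge c\min\{1,\operatorname{dist}(M_0,\mathcal Z)\}$. Together,
\[
\|(1-F_0(M))^{-1}\|\le C/\min\{1,\operatorname{dist}(M,\mathcal Z)\}.
\]

\emph{Counting.} Draw discs of radius $C_2/m$ around the points of $\mathcal Z$. If $C_2$
is large enough, $1-F_t$ with $F_t=F_0+t(F-F_0)$ is invertible outside the open discs, for
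$0\le t\le1$ and $M$ near the real range. Let $\Omega$ be a connected component of their
union, containing $n_+$ time-even and $n_-$ time-odd zeros. By Eq.~(\ref{eq:count}), its
diameter is $O(m^{-1/2})$.

By (ii), the full BSE has total multiplicity $n_++n_-$ in $\Omega$. Apply (iii) to the
self-adjoint family $R(F_t-1)$ on the real interval in $\Omega$. Its net number of crossings
is $n_+-n_-$ at $t=0$, and hence at $t=1$, where the crossing form is $N$. There are thus at
least $|n_+-n_-|$ real solutions in $\Omega$.

Suppose that all solutions in $\Omega$ are real and have $N>0$. A Jordan chain,
$(1-F)\varphi_1=F'\varphi$, would imply $N=0$, so there is none. The total multiplicity
then equals the net number of crossings, which means $n_-=0$. Every component with $n_->0$
therefore contains a ghost or a solution of nonreal mass.

For the remaining claim in (b), note that $\lambda_0(E)>1$ for small $E>0$. The trial
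functions used for Theorem~\ref{th:ghost}(b), now with $\varphi_0$, span spaces of any
dimension. The number of time-even zeros below $2m+E$ thus tends to infinity, while
$n_-=0$ in every component.

For (c), the odd trial functions and Eq.~(\ref{eq:oddgap}) place the lowest time-odd zero
of each partial wave at $2m+E_*+o(1)$. The component that contains it gives the stated
solutions. For $l=1$, this zero is the same in the $0^{+-}$, $1^{++}$, and $1^{+-}$
channels, because $F_0$ does not depend on spin. \hfill$\square$

\end{document}
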